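# Quantum discord as the equilibrium payoff of a Bayesian game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Certifying quantum correlation with untrusted devices is well understood for non-local states, but much less so for states which possess only discord. The payoff of the CHSH game has previously been related to a discord witness which requires a known dimension and misses some discordant states. Here the payoff is linked to the discord itself. Finite two-player Bayesian games $G_{m,n}$ are constructed which depend on neither the state nor its dimension. One player's best equilibrium payoff equals, to within $m/n$, the largest discord that survives an $m$-outcome measurement by that player. For classical-quantum states with at most $m$ labels, this is the full discord. Already in the fixed game $G_{3,3}$ the payoff is positive if and only if the state is discordant, while every classical correlated equilibrium pays that player zero. Partial transposition prevents any such game from returning the full discord of every state, and for generic states of known dimension it is shown to be the only obstruction.

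## I. Introduction

A Bell test certifies quantum correlation without any model of the apparatus. It cannot detect every non-classical correlation, since a separable state violates no Bell inequality and yet may have quantum discord [1]. Wang, Yao and Yin [2] gave a discord witness $W$ for uncharacterised measurements. It assumes that the local dimension is known, and it vanishes on some discordant states.

Game theory offers another approach. Brunner and Linden [3] identified Bell tests with Bayesian games, and Lowe [4] used this to express the CHSH payoff in terms of $W$ and the other measured correlators. That relation is an algebraic identity, so the payoff alone does not determine whether discord is present. Ref. [4] asks for a game-theoretic witness which is necessary and sufficient, for one which resolves the asymmetry of discord, and for an understanding of discord at the equilibria of adversarial games.

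The closest later result is due to Wang, Scarpa and Winter [5], who work in the equilibrium framework of Auletta et al. [6]. From a non-local game with quantum advantage, they build a competitive game together with a separable state which gives higher social welfare than any classical correlated equilibrium. Separable states can therefore be useful. It remains to determine whether one game can serve for all states, and what its payoff measures.

This paper answers both questions. A single game detects every discordant state in every finite dimension. A single family of games measures discord in entropic units, with a dimension-independent error. The resulting lower bound on discord is, up to that error, the best possible among games with the same number of actions and no private type for the unmeasured party.

The construction draws on three known ideas:

- Frenkel's integral formula for the relative entropy [7].
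- The decomposition of a scoring rule into binary decisions [8].
- The comparison between receiving side information before and after a measurement [9].

A different reading of discord, through the doubling rates of gamblers, was given by Sharma [10].

## II. Bayesian Game Theory

In a finite Bayesian game, Alice and Bob privately receive types $\alpha,\beta$ drawn from a prior $P(\alpha,\beta)$, and choose actions $a,b$. They share a state $\rho$ of any finite dimension, independent of the types. A strategy assigns a measurement (POVM) to each type. The expected payoff of player $i$ is

$$
u_i=\sum_{\alpha,\beta,a,b}P(\alpha,\beta)\,\mathrm{tr}\big[(M_{a|\alpha}\otimes N_{b|\beta})\rho\big]\,u_i(a,b,\alpha,\beta). \tag{1}
$$

A pair of strategies is an *equilibrium* if neither player can gain by changing their own measurements [5,6]. States which are diagonal in a product basis give the classical correlated equilibria. No limit is placed on the size of this classical advice.

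When the payoffs coincide and only their maximum matters, separable states cannot beat classical advice. The games below therefore have partly conflicting interests.

## III. Quantum Discord and Witness

Logarithms are natural. The discord with respect to measurement on Bob's side is

$$
D(\rho)=I(A:B)-\sup_N I(A:Y), \tag{2}
$$

where $Y$ is the outcome of a POVM $N$ on $B$. Restricting to projective measurements, as in [4], can only increase $D$. All lower bounds below therefore hold for that version too.

It is known that $D(\rho)=0$ exactly when $\rho=\sum_i\rho_i\otimes|i\rangle\langle i|$ for an orthonormal basis of $B$ [11]. Equivalently, all operators in the real vector space

$$
\mathcal S=\{\mathrm{tr}_A[(X\otimes\mathbb 1)\rho]:X=X^\dagger\}
$$

commute.

If Alice measures a POVM $M$, the state becomes

$$
\rho_M=\sum_a|a\rangle\langle a|\otimes\omega_a,\qquad \omega_a=\mathrm{tr}_A[(M_a\otimes\mathbb 1)\rho].
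$$

Its discord is the Holevo quantity minus the accessible information of Bob's ensemble [12]. In terms of conditional entropies,

$$
D(\rho_M)=\inf_N H(a|Y)-S(a|B). \tag{3}
$$

Define

$$
D_m(\rho)=\sup_{M\text{ with }m\text{ outcomes}}D(\rho_M),\qquad D_\infty(\rho)=\sup_mD_m(\rho).
$$

Channels on $A$ cannot increase $D$ [11]. Indeed, dilating $N$ to an isometry $B\to YE$ gives $I(A:B)-I(A:Y)=I(A:E|Y)$, which is monotone by strong subadditivity. Hence

$$
D_m(\rho)\le D(\rho). \tag{4}
$$

Equality holds whenever Alice's system is a classical register with at most $m$ values, since she can simply read it.

For two qubits, the witness of [2] is $W=Q_{00}Q_{11}-Q_{01}Q_{10}$, where $Q_{\alpha\beta}=\langle A_\alpha\otimes B_\beta\rangle-\langle A_\alpha\rangle\langle B_\beta\rangle$ for binary measurements with outcomes $\pm1$. Let $1\ge s_1\ge s_2\ge s_3$ be the singular values of the $3\times3$ covariance matrix of Alice's and Bob's Pauli operators. It is shown in [2] that $|W|\le s_1s_2$, and so $|W|\le s_2$.

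## IV. Linking Quantum Discord to the Equilibrium Payoff

### A. Proof

Fix integers $m,n\ge3$. In the game $G_{m,n}$, Alice has a single type and announces a number $a\in\{1,\dots,m\}$. Bob faces $mn$ bets, labelled $x=(j,k)$ with $1\le j\le m$ and $1\le k\le n$. His action is a string $b\in\{0,1\}^{mn}$.

If $b_x=1$, he insures bet $x$ and pays $1/n$. If $b_x=0$, he pays $1/k$ when Alice announces $j$ and nothing otherwise. His loss on bet $x$ is thus

$$
\ell_x(a,b)=\frac{b_x}{n}+\frac{(1-b_x)\,\delta_{aj}}{k}.
$$

Bob has $\kappa=mn+1$ equally likely types. In type $x$, only bet $x$ counts. In type $\varnothing$, all bets count. The payoffs are given in Table I.

| Bob's type | Alice's payoff | Bob's payoff |
|---|---|---|
| $x$ | $-\kappa\,\ell_x(a,b)$ | $-\kappa\,\ell_x(a,b)$ |
| $\varnothing$ | $+\kappa\sum_x\ell_x(a,b)$ | $-\kappa\sum_x\ell_x(a,b)$ |

*Table I. The players cooperate when one bet counts and are adversaries when all bets count. Alice does not know which case applies.*

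Let $M$ be Alice's POVM. Let $0\le T_x\le\mathbb 1$ be Bob's effect for $b_x=0$ in type $x$, and let $N$ be his POVM in type $\varnothing$. Then Eq. (1) gives

$$
u_A=L_\varnothing-L_X,\qquad u_B=-L_\varnothing-L_X, \tag{5}
$$

where

$$
L_X(M,T)=\sum_{j,k}\Big[\frac1n\mathrm{tr}\,\rho_B(\mathbb 1-T_{jk})+\frac1k\mathrm{tr}\,\omega_jT_{jk}\Big],
$$

$$
L_\varnothing(M,N)=\sum_{a,b}\mathrm{tr}(\omega_aN_b)\sum_x\ell_x(a,b).
$$

Both functions are affine in each argument, and the strategy sets are compact and convex. Write

$$
f(M)=\min_TL_X,\qquad g(M)=\min_NL_\varnothing,\qquad \Delta(M)=g(M)-f(M).
$$

The marginals of $N$ are admissible choices of the $T_x$, so $\Delta\ge0$. The quantity $\Delta$ is what Bob loses by having to settle all the bets with one measurement.

**The best equilibrium.** In any equilibrium Bob minimises both losses, so $u_A=\Delta(M)$.

Conversely, let $M^*$ maximise the continuous function $\Delta$, and let $T^*$ minimise $L_X(M^*,\cdot)$. Put $F(M,N)=L_\varnothing(M,N)-L_X(M,T^*)$. For every $M$,

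$$
\min_NF(M,N)=g(M)-L_X(M,T^*)\le\Delta(M)\le\Delta(M^*),
$$

with equality at $M=M^*$. The minimax theorem therefore supplies $N^*$ such that

$$
F(M,N^*)\le\Delta(M^*)\quad\text{for all }M. \tag{6}
$$

Setting $M=M^*$ gives $L_\varnothing(M^*,N^*)\le g(M^*)$. Thus $N^*$ is a best response to $M^*$, and $F(M^*,N^*)=\Delta(M^*)$. Equation (6) now says that Alice cannot gain by deviating. So $(M^*,T^*,N^*)$ is an equilibrium, and Alice's largest equilibrium payoff is

$$
U_{m,n}(\rho)=\max_M\Delta(M). \tag{7}
$$

**From losses to entropies.** For $0<s\le1$, define

$$
\lambda_j(s)=\min_{0\le T\le\mathbb 1}\Big[\mathrm{tr}\,\rho_B(\mathbb 1-T)+\frac1s\mathrm{tr}\,\omega_jT\Big]=1-\frac1s\,\mathrm{tr}(s\rho_B-\omega_j)_+ .
$$

Here $H_\pm$ denote the positive and negative parts of $H=H_+-H_-$. The first expression shows that $\lambda_j$ is non-increasing, takes values in $[0,1]$, and satisfies

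$$
f(M)=\sum_{j=1}^m\frac1n\sum_{k=1}^n\lambda_j(k/n). \tag{8}
$$

Frenkel's formula [7] states that, for positive semidefinite matrices $\omega$ and $\tau$ of arbitrary trace,

$$
\mathrm{tr}\,\omega(\ln\omega-\ln\tau)=\mathrm{tr}(\omega-\tau)+\int_{-\infty}^{\infty}\frac{\mathrm{tr}\,[(1-t)\omega+t\tau]_-}{|t|(t-1)^2}\,dt .
$$

Take $\omega=\omega_j$ and $\tau=\rho_B$. Since $\omega_j\le\rho_B$, only $t<0$ contributes. The substitution $s=|t|/(1+|t|)$ turns the integral into $\int_0^1\mathrm{tr}(s\rho_B-\omega_j)_+\,ds/s$. It follows that

$$
\int_0^1\lambda_j(s)\,ds=\mathrm{tr}\,\omega_j-\mathrm{tr}\,\omega_j(\ln\omega_j-\ln\rho_B).
$$

The sum of the right-hand side over $j$ is $1+S(a|B)$. Each inner sum in Eq. (8) is a right-endpoint Riemann sum of a non-increasing function with values in $[0,1]$. It therefore lies below the integral by at most $1/n$, and

$$
1+S(a|B)-\frac mn\le f(M)\le1+S(a|B). \tag{9}
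$$

In type $\varnothing$, Bob may equivalently measure any POVM, with outcome $Y$, and then choose $b$ as a function of $Y$. Once $Y$ is known, he can optimise each bet separately. His least loss for that POVM is then $f$ evaluated on the classical state of $(a,Y)$, to which Eq. (9) also applies. Optimising over the POVM gives

$$
1+\inf_NH(a|Y)-\frac mn\le g(M)\le1+\inf_NH(a|Y). \tag{10}
$$

Subtracting Eq. (9) from Eq. (10) and using Eq. (3),

$$
|\Delta(M)-D(\rho_M)|\le\frac mn\quad\text{for every }M. \tag{11}
$$

Now suppose only that Bob cannot gain more than $\varepsilon$ by changing his strategy. Then $L_\varnothing\le g(M)+\varepsilon$, while $L_X\ge f(M)$ always holds. By Eqs. (4) and (11),

$$
u_A\le\Delta(M)+\varepsilon\le D(\rho)+\frac mn+\varepsilon. \tag{12}
$$

**Necessity and sufficiency.** The error $m/n$ could hide a small discord, so a separate argument is needed to show that none is missed.

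If $D(\rho)=0$, all the $\omega_a$ are diagonal in one basis. Measuring this basis first costs Bob nothing, so $\Delta(M)=0$ for every $M$.

For the converse, take Hermitian $X_1,X_2$ on $A$ with $\|X_j\|\le1/2$, and set

$$
M_1=\frac{\mathbb 1+X_1}{n},\qquad M_2=\frac{\mathbb 1+X_2}{n},\qquad M_3=\mathbb 1-M_1-M_2 .
$$

The remaining effects are zero. This is a POVM because $n\ge3$.

Put $H_j=\mathrm{tr}_A[(X_j\otimes\mathbb 1)\rho]$. For $j=1,2$, the loss on bet $(j,1)$ with effect $T$ is $(1+\mathrm{tr}\,H_jT)/n$. Every other bet contributes a non-negative amount to $\Delta$. Hence

$$
n\,\Delta(M)\ge\min_N\sum_{j=1}^2\mathrm{tr}\,H_jT_j^N-\sum_{j=1}^2\min_{0\le T\le\mathbb 1}\mathrm{tr}\,H_jT, \tag{13}
$$

where $T_j^N$ is the marginal of $N$ for the event $b_{(j,1)}=0$.

Restrict $B$ to the support of $\rho_B$, and suppose that $U_{m,n}(\rho)=0$. For invertible $H\in\mathcal S$, the unique minimiser of $\mathrm{tr}\,HT$ is the projector $P(H)$ onto the negative eigenspaces of $H$. Any two invertible $H_1,H_2\in\mathcal S$ occur in Eq. (13) after positive rescaling. So $P(H_1)$ and $P(H_2)$ are marginals of one POVM $N$.

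Each $N_b$ is then supported in the range of $P(H_1)$ or in its kernel, and so commutes with $P(H_1)$. Since $P(H_2)$ is a sum of such effects, the two projectors commute.

The map $H\mapsto P(H)$ is continuous on the open set of invertible elements of $\mathcal S$. Commuting projectors at distance less than one are equal, so this map is locally constant. Thus $P(H)$ commutes with $H+tK$ for every $K\in\mathcal S$ and all small $t$. It therefore commutes with all of $\mathcal S$.

Consequently, each joint eigenspace $E$ of the projectors $P(H)$ is invariant under $\mathcal S$. On $E$, every invertible $H\in\mathcal S$ is positive definite or negative definite. For any $K\in\mathcal S$, this applies to $K-t\rho_B$ for all but finitely many $t$. So $\rho_B^{-1/2}K\rho_B^{-1/2}$ has only one eigenvalue on $E$, and $K$ is a multiple of $\rho_B$ there. All elements of $\mathcal S$ therefore commute, and $D(\rho)=0$.

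**Comparison with $W$.** For two qubits with $s_2>0$, let $\mathbf e_j$ and $\mathbf v_j$ be Alice's and Bob's singular vectors belonging to $s_j$. Choose

$$
X_j=\frac{s_2}{4s_j}\big(\mathbf e_j\cdot\boldsymbol\sigma-\langle\mathbf e_j\cdot\boldsymbol\sigma\rangle\mathbb 1\big),\qquad\text{so that}\qquad H_j=\frac{s_2}{8}\,\mathbf v_j\cdot\boldsymbol\sigma .
$$

The two separate minima in Eq. (13) sum to $-2s_2/8$. Let $z_j=2b_{(j,1)}-1$. Since the $H_j$ are traceless and $\mathbf v_1\perp\mathbf v_2$,

$$
\sum_j\mathrm{tr}\,H_jT_j^N=-\frac12\sum_b\mathrm{tr}\,N_b(z_1H_1+z_2H_2)\ge-\frac{\sqrt2\,s_2}{8}.
$$

Hence $\Delta(M)\ge(2-\sqrt2)s_2/(8n)$, and it was noted above that $s_2\ge|W|$.

Together with Eqs. (7), (11) and (12), these arguments prove the main result.

> **Theorem 1.** Let $m,n\ge3$, let $\rho$ be any finite-dimensional bipartite state, and let $U_{m,n}(\rho)$ be Alice's largest equilibrium payoff in $G_{m,n}$.
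>
> (i) The payoff measures discord:
> $$\big|U_{m,n}(\rho)-D_m(\rho)\big|\le m/n .$$
> In particular $U_{m,m^2}(\rho)\to D_\infty(\rho)$ as $m\to\infty$, and this limit is $D(\rho)$ for every state which is classical on Alice's side.
>
> (ii) $U_{m,n}(\rho)>0$ if and only if $D(\rho)>0$. If $D(\rho)=0$, and in particular for classical advice of any size, every equilibrium pays Alice exactly zero.
>
> (iii) For any strategies at which Bob can gain at most $\varepsilon$ by deviating, $D(\rho)\ge u_A-m/n-\varepsilon$.
>
> (iv) For two qubits, $U_{m,n}(\rho)\ge(2-\sqrt2)\,|W|/(8n)$, whichever measurements define $W$.

The certificate in (iii) is optimal within its class, up to the error terms. Consider any game in which Alice has one type and at most $m$ actions, and any equilibrium on $\rho$ in which she uses $M$. Replace the source by $\rho_M$ and let her read the register. Bob's options are unchanged, and Alice's deviations become post-processings of $M$. The same statistics therefore occur in equilibrium, now from a source with discord at most $D_m(\rho)$. No such game can certify more than $D_m(\rho)$.

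The result can also be expressed through social welfare, the criterion used in [5]. Multiplying Bob's payoffs by $1/(2n)$ leaves the equilibria unchanged. Since Bob can insure every bet, $0\le f\le g\le m$, so his equilibrium payoff then lies in $[-m/n,0]$. The largest equilibrium value of $u_A+u_B$ is consequently within $2m/n$ of $D_m(\rho)$. With classical advice it is at most zero.

### B. Examples

Let

$$
\phi(z)=\tfrac12\big[(1+z)\ln(1+z)+(1-z)\ln(1-z)\big]=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)}.
$$

Consider first the Werner state $\rho_W(\eta)=(1-\eta)\mathbb 1/4+\eta|\psi_-\rangle\langle\psi_-|$. Refining Alice's POVM cannot decrease $D(\rho_M)$. It therefore suffices to take $M_a=p_a(\mathbb 1+\mathbf r_a\cdot\boldsymbol\sigma)$ with unit vectors $\mathbf r_a$. Bob's conditional Bloch vectors are $-\eta\mathbf r_a$, and the Holevo quantity is $\phi(\eta)$.

Rank-one POVMs also suffice for Bob. The POVM $N_y=q_y(\mathbb 1+\mathbf n_y\cdot\boldsymbol\sigma)$, for which $\sum_yq_y=1$, extracts the information $\sum_yq_yJ(\mathbf n_y)$, where

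$$
J(\mathbf n)=\sum_ap_a(1-\eta\,\mathbf r_a\cdot\mathbf n)\ln(1-\eta\,\mathbf r_a\cdot\mathbf n).
$$

For every $M$, the spherical average of $J$ is $\bar J=\int_0^1\phi(\eta z)\,dz$. A random projective measurement achieves $\bar J$, and no measurement exceeds $\max J$. For spherical designs $\{\mathbf r_a\}$ of increasing order, $J\to\bar J$ uniformly, by polynomial approximation. Thus $D_\infty=\phi(\eta)-\bar J$, which gives

$$
\lim_{m\to\infty}U_{m,m^2}\big(\rho_W(\eta)\big)=\sum_{k\ge1}\frac{\eta^{2k}}{4k^2-1}=\frac12\Big[1-\frac{1-\eta^2}{\eta}\,\mathrm{artanh}\,\eta\Big].
$$

This is positive throughout the separable range $0<\eta\le1/3$.

Next consider the state which Ref. [4] gives as a failure of its method,

$$
\rho(x)=\tfrac12\big(|{\uparrow\uparrow}\rangle\langle{\uparrow\uparrow}|+|xx\rangle\langle xx|\big),\qquad|x\rangle=\cos x\,|{\uparrow}\rangle+\sin x\,|{\downarrow}\rangle .
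$$

Here $W=0$ for all measurements. Put $c=|\cos x|$ and $s=|\sin x|$, and let Alice discriminate $|{\uparrow}\rangle$ from $|x\rangle$ unambiguously. She succeeds with probability $1-c$. Her inconclusive outcome leaves Bob in the state $\rho_B$, and so contributes no information.

For two equiprobable pure states of overlap $c$, the Holevo quantity is $\ln2-\phi(c)$ and the accessible information is $\phi(s)$ [13]. Therefore

$$
\lim_{n\to\infty}U_{3,n}\big(\rho(x)\big)\ge(1-c)\big[\ln2-\phi(c)-\phi(s)\big].
$$

The series for $\phi$ shows that $\phi(z)<z^2\ln2$ for $0<z<1$. The bound is therefore positive whenever $\sin2x\neq0$, which is exactly when the state is discordant.

Finally, the locking state of [14] is classical on Alice's side with $2d$ labels and has discord $\frac12\ln d$. It gives $U_{2d,n}\ge\frac12\ln d-2d/n$. Exchanging the players' roles gives zero in every equilibrium. The two versions of the game thus distinguish the two directions of discord.

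## V. Discussion

Theorem 1 makes no assumption about the dimension or the measurements. It assumes instead that Bob plays nearly optimally given full access to his system. This cannot be checked from the outcome statistics alone. Some such assumption is unavoidable, because classical advice can reproduce the statistics of any separable state.

A zero payoff in one equilibrium does not exclude discord. There is always an equilibrium in which both players ignore the state, so the faithful quantity is the best equilibrium payoff. The entries of Table I also grow with $m$ and $n$, and the number of rounds needed to estimate the payoff has not been studied here.

For states which are quantum on both sides, $D_\infty$ can be smaller than $D$. For the singlet they are $1/2$ and $\ln2$. The Appendix shows that no game of the form (1) can remove this gap for all states. It is open how far a state-independent game can narrow it when Alice also has private types.

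## VI. Conclusion

The equilibrium payoff of an explicit Bayesian game has been identified, up to a controlled error, with the discord that remains after one party measures. One fixed game gives a necessary and sufficient test of one-way discord in every finite dimension. Larger games certify its amount from an approximate equilibrium.

## Appendix: The role of partial transposition

Let $\rho^\Gamma$ be the partial transpose of $\rho$ on $B$, and suppose it is positive. Transposing Bob's effects is a bijection of his strategies which preserves all probabilities. Hence $\rho$ and $\rho^\Gamma$ have the same equilibrium statistics in every game.

For $\rho=\rho_W(1/3)$, the two spectra are $(\frac12,\frac16,\frac16,\frac16)$ and $(\frac13,\frac13,\frac13,0)$. The marginals and the supremum in Eq. (2) agree, so

$$
D(\rho^\Gamma)-D(\rho)=S(\rho)-S(\rho^\Gamma)=\tfrac12\ln\tfrac43 .
$$

No function of equilibrium statistics can therefore equal $D$ on all states.

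For generic states of known dimension, there is no further ambiguity if the game may depend on the state. Self-testing has previously been applied to equilibria through Bell correlations [15]. The following result uses the equilibrium conditions themselves, and so covers mixed and separable states.

> **Theorem 2.** Let $\rho$ be a state on $\mathbb C^d\otimes\mathbb C^d$ with $\dim\mathcal S=d^2$, as holds for almost all states. There is a finite game, and an equilibrium on $\rho$, with the following property. If a finite-dimensional state $\rho'$ has an equilibrium with the same statistics, then $\rho=(\Lambda_A\otimes\Lambda_B)(\rho')$ for positive trace-preserving maps $\Lambda_A,\Lambda_B$. If $\rho'$ also acts on $\mathbb C^d\otimes\mathbb C^d$, it equals $\rho$ up to local unitaries and local transpositions.

*Proof.* Let $K_1,\dots,K_{d^2}$ be a basis of the Hermitian matrices. Let $\mathcal B$ be a finite collection of orthonormal bases, regarded as sets of rank-one projectors, which contains an eigenbasis of each $K_i+K_j$ with $i\le j$. Its union $\mathcal P$ spans the Hermitian matrices. Choose a linear basis $p_1,\dots,p_{d^2}$ from $\mathcal P$, and bases $\beta_i\in\mathcal B$ with $p_i\in\beta_i$, such that $\beta_1=\dots=\beta_d=\{p_1,\dots,p_d\}$.

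The operators $\tau_i=\mathrm{tr}_A[(p_i\otimes\mathbb 1)\rho]$ also form a basis. Write $X=\sum_ic_i(X)\tau_i$.

The players' types are independent and uniform on $\mathcal B\sqcup\mathcal P$. A player of type $\beta\in\mathcal B$ names an element of $\beta$. A player of type $p\in\mathcal P$ names $p$ or declines. If Bob names $p$, he receives $c_i(p)$ when Alice has type $\beta_i$ and names $p_i$. In all other cases he receives zero. Alice's payoff is defined in the same way with the roles exchanged.

For any source and any strategy of Alice, let $\tau_i'$ be Bob's unnormalised state when Alice, in type $\beta_i$, names $p_i$. Put $L(X)=\sum_ic_i(X)\tau_i'$. Up to a positive constant, Bob's payoff in each type is $\sum_p\mathrm{tr}\,N_pL(p)$.

On $\rho$, let both players measure $\beta$ in type $\beta$ and never decline. Then $L$ is the identity, and Bob obtains the maximal values $d$ in type $\beta$ and $1$ in type $p$. The same holds for Alice, so this is an equilibrium.

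Now take an equilibrium on $\rho'$ with the same statistics, and restrict to the supports of its marginals. The statistics give $\mathrm{tr}\,L(X)=\mathrm{tr}\,X$ and $\sum_{p\in\beta}\mathrm{tr}\,N_{p|\beta}L(p)=d$. Since never declining is optimal, $L(p)\ge0$. So each $L(p)$ is a state, and $N_{p|\beta}$ acts as the identity on its support. Within each $\beta$, these supports are mutually orthogonal.

Let $R=L(\mathbb 1)$, which equals $\sum_{p\in\beta}L(p)$ for every $\beta$. Its support contains that of every $L(X)$, including $L(\rho_B)=\sum_{i\le d}\tau_i'=\rho'_B$. Thus $R$ is invertible, and $N_{p|\beta}$ is the support projector $R^{-1}L(p)$.

The remaining step is familiar from the theory of orthogonality-preserving maps [16]. The linear map $\Phi_B(X)=R^{-1}L(X)$ is unital and sends each $\beta$ to a complete family of orthogonal projectors. So $\Phi_B(X^2)=\Phi_B(X)^2$ for all $X=K_i+K_j$, and by polarisation for all Hermitian $X$. Hence $\Phi_B$ is a Jordan homomorphism, and in particular it is positive. The same argument gives $\Phi_A$.

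Equality of the statistics now reads

$$
\mathrm{tr}\big[\rho'\,\Phi_A(p)\otimes\Phi_B(q)\big]=\mathrm{tr}[\rho\;p\otimes q]\qquad\text{for all }p,q\in\mathcal P .
$$

Since $\mathcal P$ spans, the adjoints of $\Phi_A$ and $\Phi_B$ are the required maps. This identity and $\dim\mathcal S=d^2$ also show that $\Phi_A$ and $\Phi_B$ are injective. In local dimension $d$ they are therefore Jordan automorphisms, which have the form $X\mapsto VXV^\dagger$ or $X\mapsto VX^TV^\dagger$ with $V$ unitary [17]. ∎

In local dimension $d$, the equilibrium of Theorem 2 thus fixes the discord to be $D(\rho)$ or $D(\rho^\Gamma)$. When $\rho^\Gamma$ is not positive, it fixes the discord exactly.

## References

[1] H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).

[2] R. Wang, Y. Yao and Z.-Q. Yin, *Quantum discord witness with uncharacterized devices*, arXiv:2303.11167.

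[3] N. Brunner and N. Linden, Nat. Commun. **4**, 2057 (2013).

[4] A. Lowe, *Linking quantum discord with Bayesian game theory*, arXiv:2407.21730.

[5] Y. X. Wang, G. Scarpa and A. Winter, *Playing Bayesian games better with separable quantum states than with any classical correlation*, arXiv:2607.09477.

[6] V. Auletta, D. Ferraioli, A. Rai, G. Scarpa and A. Winter, Theor. Comput. Sci. **895**, 151 (2021).

[7] P. E. Frenkel, Quantum **7**, 1102 (2023), arXiv:2208.12194.

[8] M. J. Schervish, Ann. Statist. **17**, 1856 (1989).

[9] M. A. Ballester, S. Wehner and A. Winter, IEEE Trans. Inf. Theory **54**, 4183 (2008); C. Carmeli, T. Heinosaari and A. Toigo, arXiv:1804.09693.

[10] N. Sharma, *A gambling interpretation of some quantum information-theoretic quantities*, arXiv:1306.3791.

[11] K. Modi, A. Brodutch, H. Cable, T. Paterek and V. Vedral, Rev. Mod. Phys. **84**, 1655 (2012).

[12] S. Boixo et al., arXiv:1105.2768; Y. Yao et al., arXiv:1303.4815.

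[13] L. B. Levitin, in *Quantum Communications and Measurement* (Plenum, 1995), p. 439.

[14] D. P. DiVincenzo, M. Horodecki, D. W. Leung, J. A. Smolin and B. M. Terhal, Phys. Rev. Lett. **92**, 067902 (2004).

[15] A. A. Abbott, M. Mhalla and P. Pocreau, arXiv:2211.01687.

[16] F. J. Yeadon, Math. Proc. Cambridge Philos. Soc. **90**, 41 (1981).

[17] R. V. Kadison, Ann. Math. **54**, 325 (1951).
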